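# Enumerating matrices subject to linear relations over compact discrete valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnevale, Shechter and Voll enumerated, by image size, the square matrices satisfying the single relation $\operatorname{tr}X=0$ over the finite quotients of a compact discrete valuation ring. We treat arbitrary systems of linear relations on rectangular, alternating and Hermitian matrices. A duality theorem expresses the generating function as a finite sum of integrals over the module of relations. It gives closed formulae for every single relation, for every pair of relations at almost all primes, and for several families of arbitrary codimension. We also prove a sharp lower bound in every codimension, and we settle the two conjectures and the natural boundary question posed by Carnevale, Shechter and Voll.

## 1. Introduction

Let $\mathfrak o$ be a compact discrete valuation ring of any characteristic, with uniformiser $\pi$, residue field $\mathbb F_q$ and fraction field $K$. Put $(a;Q)_n=\prod_{j=0}^{n-1}(1-aQ^j)$. The *Igusa function* of degree $n$ is
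$$I_n(Y;X_1,\dots,X_n)=\frac{\sum_{w\in\mathfrak S_n}Y^{\operatorname{inv}(w)}\prod_{i\in\operatorname{Des}(w)}X_i}{\prod_{i=1}^n(1-X_i)} .$$

### 1.1 Known results

The main theorem of Carnevale, Shechter and Voll [CSV, Theorem 1.1] evaluates the sum of $|\operatorname{im}x|^{-s}$ over all primitive traceless $n\times n$ matrices $x$ over the rings $\mathfrak o/\pi^k$, $k\ge0$. With $t=q^{-s}$, it equals
$$(t;q)_n\,I_n\big(q^{-1};(q^{i(2n-i)-1}t^i)_{i=1}^n\big).\tag{1}$$

For the full modules of square, alternating and symmetric matrices, the corresponding series were found by Stasinski and Voll [SV]. Zordan [Z] treated the full module of rectangular matrices, by a method that applies under a smoothness hypothesis. For a large class of linear relations, Carnevale and Rossmann [CR] computed one moment of the distribution, the average size of the kernel.

Over finite fields, linear relations can be handled by Delsarte's MacWilliams identities [D]; see Ravagnani [R], and [LLMPSZ] for zero diagonals. Over finite chain rings, [BBGH] treats binomial moments indexed by free submodules. Watanabe [W] connects bivariate $q$-Krawtchouk polynomials with association schemes over Galois rings.

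To my knowledge, (1) has not been extended even to an arbitrary single relation.

### 1.2 Setting

Let $\mathfrak O$ be the unramified quadratic extension of $\mathfrak o$. Let $*$ denote transposition, combined with conjugation over $\mathfrak O$. Fix $e\ge0$ and $\delta\in\{0,1\}$. We consider three families of free $\mathfrak o$-modules with perfect pairings.

| family | $V_n$ | $\langle A,X\rangle$ | $Q$ | $\gamma$ |
|---|---|---|---|---|
| (R) | $\operatorname{Mat}_{m\times n}(\mathfrak o)$, $m=n+e$ | $\operatorname{tr}(A^*X)$ | $q$ | $q^e$ |
| (A) | $\operatorname{Alt}_d(\mathfrak o)$, $d=2n+\delta$ | $\sum_{i<j}A_{ij}X_{ij}$ | $q^2$ | $q^{2\delta-1}$ |
| (H) | $\operatorname{Her}_n(\mathfrak O)$ | $\operatorname{tr}(A^*X)$ | $-q$ | $-1$ |

In each case $|V_n/\pi V_n|=\gamma^nQ^{n^2}$. Two matrices are *equivalent* if they differ by $X\mapsto gXh^*$ with $g,h$ integral and invertible. In (A) and (H) we always require $g=h$. For matrices $g,h$ of any compatible sizes,
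$$\langle A,gXh^*\rangle=\langle g^*Ah,X\rangle .$$

We pad $\operatorname{diag}(a_1,\dots,a_n)$ with zeros to the required size. In (A), an entry $a_i$ stands for the block $\left(\begin{smallmatrix}0&a_i\\-a_i&0\end{smallmatrix}\right)$. Accordingly, in (A), *rank* means half the usual rank, and "the first $r$ rows" or columns means the first $2r$.

Every matrix is equivalent to a diagonal one whose entries are zero or powers of $\pi$. In (H) this holds because the trace $\mathfrak O\to\mathfrak o$ and the norm $\mathfrak O^\times\to\mathfrak o^\times$ are onto. This gives two notions of *type*.

- A matrix $A\in V_n$ is equivalent to $\operatorname{diag}(\pi^{\mu_i})$ for a unique $\mu=\mu(A)$ with $\infty\ge\mu_1\ge\dots\ge\mu_n\ge0$. Here $\pi^\infty=0$.
- A matrix $X\in V_n\otimes K/\mathfrak o$ is equivalent to $\operatorname{diag}(\pi^{-\lambda_i})$ for a unique partition $\lambda=\lambda(X)$. Its image has size $q^{|\lambda|}$ in (R), and $q^{2|\lambda|}$ in (A) and (H).

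Let $N\subseteq V_n$ be any submodule, the module of relations. Define
$$N^\perp=\{X\in V_n\otimes K/\mathfrak o:\langle N,X\rangle=0\},\qquad P_N(t)=\sum_{X\in N^\perp}t^{|\lambda(X)|}.$$
The map $x\mapsto\pi^{-k}x$ identifies the primitive solutions of the relations over $\mathfrak o/\pi^k$ with the elements of $N^\perp$ that have annihilator $\pi^k\mathfrak o$. So (1) is $P_N(t)$ for family (R) with $m=n$ and $N=\mathfrak o\cdot 1_n$.

Family (A) also computes representation zeta functions. Let $G$ be the quotient of the free class-2 nilpotent group of rank $d$ by a direct summand $N$ of its derived subgroup $\bigwedge^2\mathbb Z^d$. The Euler factor at $p$ of the representation zeta function of $G$ is $P_{N\otimes\mathbb Z_p}(p^{-s})$ [SV, Proposition 2.18].

### 1.3 New results

Let $\rho$ be the largest rank of an element of $N$. Outside a set of measure zero, $\mu(A)$ has exactly $\rho$ finite entries $\alpha_1(A)\ge\dots\ge\alpha_\rho(A)$. Using the Haar probability measure on $N$, put
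$$Z_N(y_1,\dots,y_\rho)=\int_N y_1^{\alpha_1(A)}\cdots y_\rho^{\alpha_\rho(A)}\,dA .$$
The dimension of this integral is the number of relations.

**Theorem A (duality).** *Let $N\subseteq V_n$ be any submodule, in any of the three families, and put $u=\gamma Q^{2n-\rho}t$. For $\varepsilon\in\{0,1\}^\rho$ set*
$$k_i=\varepsilon_1+\dots+\varepsilon_{i-1},\qquad u_i=Q^{\,i-1-2k_i}u,\qquad y_i(\varepsilon)=Q^{k_i}u_i^{\varepsilon_i}.$$
*Then each $Z_N(y(\varepsilon))$ is a well-defined power series in $t$, and*
$$P_N(t)=\frac{(t;Q)_n}{(\gamma Q^nt;Q)_{n-\rho}}\sum_{\varepsilon\in\{0,1\}^\rho}Z_N\big(y(\varepsilon)\big)\prod_{i=1}^\rho\frac{(-u_i)^{\varepsilon_i}}{1-u_i}.$$

**Corollary.** *Theorem A gives $P_N$ as an explicit rational function in the following cases.*

(a) *One relation. If $N=\mathfrak oA$ for an arbitrary $A\neq0$, then*
$$Z_N(y)=\frac{(1-q^{-1})\,y^{\alpha(A)}}{1-q^{-1}y_1\cdots y_\rho}.$$

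(b) *Two relations. Let $A,B$ be linearly independent matrices of family* (R) *or* (A) *over the ring of integers $\mathcal O$ of a number field $F$. Let $D_i\in\mathcal O[\xi,\eta]$ be a greatest common divisor over $F$ of the $i\times i$ minors of $\xi A+\eta B$, with $D_0=1$. In* (A), *use the principal $2i\times 2i$ Pfaffians instead. For almost all primes $\mathfrak p$, the module $N=\mathcal O_{\mathfrak p}A+\mathcal O_{\mathfrak p}B$ satisfies*
$$Z_N(y)=\frac{q^{-1}(1-q^{-1})^2}{1-q^{-2}y_1\cdots y_\rho}\sum_{z\in\mathbb P^1(\mathbb F_q)}\frac{y^{\nu(z)}}{1-q^{-1}y^{\nu(z)}},$$
*where $\nu_i(z)$ is the order at $z$ of $D_{\rho+1-i}/D_{\rho-i}$ modulo $\mathfrak p$.*

(c) *Zero diagonal. If the relations say that the first $\rho$ diagonal entries (blocks, in* (A)*) vanish, then*
$$Z_N(y)=(1-q^{-1})^\rho\, I_\rho\big(1;(q^{-i}y_1\cdots y_i)_{i=1}^\rho\big).$$

No comparably simple evaluation can be expected for all $N$, in view of [BB]. For relations of constant rank, however, the shape of (1) persists.

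**Theorem B (constant rank).** *Suppose that $N\cong\mathfrak o^c$ with $c\geq 1$, and that every element of $N\setminus\pi N$ is equivalent to $\operatorname{diag}(1^\rho,0^{n-\rho})$. Then*
$$P_N(t)=\frac{(t;Q)_n}{(\gamma Q^nt;Q)_{n-\rho}}\;I_\rho\Big(Q^{-1};\big(q^{-c}\gamma^iQ^{i(2n-i)}t^i\big)_{i=1}^\rho\Big).$$

Formula (1) is the case (R) with $m=n=\rho$ and $c=1$. Other cases include the following.

- The partial trace relation $x_{11}+\dots+x_{\rho\rho}=0$ on rectangular matrices is the case (R) with $c=1$.
- For traceless Hermitian matrices, or equivalently $\mathfrak{su}_n(\mathfrak o)$, we get
$$(t;-q)_n\,I_n\big(-q^{-1};(q^{i(2n-i)-1}t^i)_{i=1}^n\big).$$
- The maximal class-2 quotient of the orientable surface group of genus $g$ has, at every prime $p$, the local representation zeta function
$$(p^{-s};p^2)_g\,I_g\big(p^{-2};(p^{\,i(4g-2i-1)-1-is})_{i=1}^g\big).$$

The next theorem shows that (1) is extremal, and finds its analogue in every codimension.

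**Theorem C (sharp bound).** *In family* (R), *let $N$ be a direct summand of rank $c$, with reduction $\bar N$ modulo $\pi$. Then, coefficient by coefficient,*
$$\frac{P_N(t)}{(t;q)_n}\ \ge\ I_n\Big(q^{-1};\big(q^{\,i(n-i)+\max(0,\,mi-c)}t^i\big)_{i=1}^n\Big).$$
*Equality holds if and only if, for every subspace $U\subseteq\mathbb F_q^n$, the restriction map $\bar N\to\operatorname{Hom}(U,\mathbb F_q^m)$ is injective or surjective. Such $N$ exist for every $\mathfrak o$ and every $0\le c\le mn$.*

When $m\mid c$, the condition says that $\bar N$ is a maximum rank distance code. For $m=n$ and $c=1$, it says that the relation is equivalent to the trace.

Now let $A\ne0$ be a matrix of rank $\rho$, of family (R) or (A), over the ring of integers $\mathcal O$ of a number field $F$. Put
$$\zeta_A(s)=\prod_{\mathfrak p}P_{\mathcal O_{\mathfrak p}A}\big(|\mathcal O/\mathfrak p|^{-s}\big).$$

**Theorem D (natural boundaries).** *Let $(\beta,\rho_0)=(m+n-3,\,3)$ in* (R) *and $(\beta,\rho_0)=(2d-6,\,2)$ in* (A). *If $\rho\le\rho_0$, then $\zeta_A$ continues meromorphically to $\mathbb C$. If $\rho>\rho_0$, it continues meromorphically to $\operatorname{Re}s>\beta$, and the line $\operatorname{Re}s=\beta$ is a natural boundary.*

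For $\mathfrak{sl}_n$ with $n\ge4$ the boundary is $\operatorname{Re}s=2n-3$, which answers the question in [CSV, Remark 4.2]. For class-2 quotients of surface groups of genus $g\ge3$ it is $\operatorname{Re}s=4g-6$.

Section 7 proves Conjectures 3.7 and 4.7 of [CSV], which concern symmetric matrices. Symmetric matrices with additional relations are not treated here.

## 2. Counting submodules

A *lattice* is a submodule $\Lambda\subseteq\mathfrak o^n$ of finite index. If $\mathfrak o^n/\Lambda\cong\bigoplus\mathfrak o/\pi^{\lambda_i}$, put $r_i(\Lambda)=\lambda_i-\lambda_{i+1}$, with $\lambda_{n+1}=0$. The length of the quotient is $\operatorname{len}(\mathfrak o^n/\Lambda)=\sum i\,r_i$.

By [M, V (2.9)], the number of lattices with given $r\in\mathbb N_0^n$ is
$$\binom n{J(r)}_{q^{-1}}\prod_iq^{i(n-i)r_i},\qquad J(r)=\{i<n:r_i>0\}.\tag{2}$$
Here $\binom nJ_Y=\sum_{\operatorname{Des}(w)\subseteq J}Y^{\operatorname{inv}(w)}$ is the Gaussian multinomial coefficient. Summing geometric series gives
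$$\sum_{r\in\mathbb N_0^n}\binom n{J(r)}_Y\prod_iX_i^{r_i}=I_n(Y;X_1,\dots,X_n).\tag{3}$$

For a type $\mu$, let $\hat\mu=(\mu_2,\mu_3,\dots)$. Treating $Q$ as an indeterminate, define $S_\mu(u)\in\mathbb Z[Q^{\pm1}][[u]]$ by $S_\emptyset=1$ and
$$(1-u)S_\mu(u)=S_{\hat\mu}(Qu)-Q^{|\hat\mu|}u^{\mu_1+1}S_{\hat\mu}(u/Q).\tag{4}$$
The last term is omitted if $\mu_1=\infty$. Recursions of this kind for subgroup counts are well known; see for example [AS].

**Lemma 1.** *Let $G_\mu=\bigoplus\mathfrak o/\pi^{\mu_i}$. At $Q=q$ we have $S_\mu(u)=\sum_Hu^{\operatorname{len}(G_\mu/H)}$, summed over the submodules of finite index.*

*Proof.* We use induction, with $G=G_{\hat\mu}$. A finite-index submodule $H\subseteq G\oplus\mathfrak o$ is specified by $H_0=H\cap G$, its projection $\pi^j\mathfrak o$ to $\mathfrak o$, and an element of $G/H_0$. These submodules therefore have generating function $S_{\hat\mu}(qu)/(1-u)$. This settles the case $\mu_1=\infty$.

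If $\mu_1<\infty$, we must discard those $H$ with $H\cap\mathfrak o=\pi^i\mathfrak o$ and $i>\mu_1$. Such an $H$ is specified by $i$, its projection $H_1\subseteq G$, and a homomorphism $H_1\to\mathfrak o/\pi^i$. Since $\pi^iH_1=0$, there are $|H_1|=q^{|\hat\mu|-\operatorname{len}(G/H_1)}$ such homomorphisms. The colength of $H$ is $i+\operatorname{len}(G/H_1)$. The discarded submodules thus contribute $q^{|\hat\mu|}u^{\mu_1+1}S_{\hat\mu}(u/q)/(1-u)$. ∎

In particular, $\sum_\Lambda t^{\operatorname{len}(\mathfrak o^n/\Lambda)}=1/(t;q)_n$.

The next lemma is the analogue over $\mathfrak o$ of the double count behind the rank-metric MacWilliams identities.

**Lemma 2.** *For every function $f$ on $\operatorname{Mat}_{m\times n}(K/\mathfrak o)$,*
$$\sum_Xf(X)\,t^{\operatorname{len}(\operatorname{im}X)}=(t;q)_n\sum_\Lambda t^{\operatorname{len}(\mathfrak o^n/\Lambda)}\sum_{X:\,X\Lambda=0}f(X).$$

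*Proof.* The kernel of $X:\mathfrak o^n\to(K/\mathfrak o)^m$ is free of rank $n$ and has colength $\operatorname{len}(\operatorname{im}X)$. Hence
$$\sum_{\Lambda\subseteq\ker X}t^{\operatorname{len}(\mathfrak o^n/\Lambda)}=t^{\operatorname{len}(\operatorname{im}X)}/(t;q)_n.$$
Multiply by $f(X)$ and sum over $X$. Each coefficient involves only finitely many terms. ∎

## 3. Character sums

Fix a character $\psi$ of $K/\mathfrak o$ that is nontrivial on $\pi^{-1}\mathfrak o/\mathfrak o$. It is then nontrivial on every nonzero submodule. For $A\in V_n$ of type $\mu$, put
$$\Phi_n(\lambda,\mu)=\sum_{\lambda(X)=\lambda}\psi(\langle A,X\rangle),\qquad b(A;t)=\sum_\lambda\Phi_n(\lambda,\mu)\,t^{|\lambda|}.$$
By orthogonality of characters,
$$\#\{X\in N^\perp:\lambda(X)=\lambda\}=\int_N\Phi_n(\lambda,\mu(A))\,dA,\qquad P_N(t)=\int_Nb(A;t)\,dA.\tag{5}$$

**Proposition 3.** *In all three families, $b(A;t)=(t;Q)_n\,S_{\mu(A)}(\gamma Q^nt)$.*

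The series $b(A;t)$ is a local Siegel series. These series and the associated local densities are classical [Sh, HS, H], and I claim no novelty for Proposition 3 itself. We give a direct proof that covers singular $A$ and all characteristics. It shows that the sums $\Phi_n$ depend only on $(Q,\gamma)$, which reduces everything to family (R).

We need one known result over the residue field. For $A$ of rank $k$ modulo $\pi$, let $\kappa_n(j,k)$ be the sum of $\psi(\pi^{-1}\langle A,Z\rangle)$ over all $Z\in V_n/\pi V_n$ of rank $j$. These sums are the eigenvalues of the bilinear, alternating and Hermitian forms schemes. By [D], [DG] and [Sc] respectively,
$$\kappa_n(j,k)=\sum_{i=0}^j(-1)^{j-i}Q^{\binom{j-i}2}\binom{n-i}{n-j}_Q\binom{n-k}{i}_Q(\gamma Q^n)^i.\tag{6}$$

**Lemma 4.** *Suppose that $\lambda$ has $a$ nonzero parts, of which $r$ are at least $2$, and that $\mu$ has $k$ zero entries. Form $\lambda^-$ and $\mu^-$ by discarding the zero entries and subtracting $1$ from the others. If $r>n-k$, then $\Phi_n(\lambda,\mu)=0$. Otherwise*
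$$\Phi_n(\lambda,\mu)=\gamma^rQ^{\,r(2n-r)+k(|\lambda|-a-r)}\;\kappa_{n-r}(a-r,k)\;\Phi_{n-k}(\lambda^-,\mu^-).$$

*Proof.* Take $A=E\oplus\pi A'$, where $E=\operatorname{diag}(1^k)$ is square and invertible and $A'\in V_{n-k}$ has type $\mu^-$. We group the $X$ of type $\lambda$ according to $Y=\pi X$, which has type $\lambda^-$. Let $D$ be the square matrix $\operatorname{diag}(\pi^{1-\lambda_1},\dots,\pi^{1-\lambda_r})$ over $K$. Then $D^{-1}\equiv0\pmod\pi$.

*Step 1: the sum over one fibre.* Fix $Y$ and a lift $\tilde Y=g(D\oplus0)h^*=g_1Dh_1^*$. Here $g,h$ are invertible, and $g_1,h_1$ consist of their first $r$ columns. The solutions of $\pi X=Y$ are
$$X=\pi^{-1}g\begin{pmatrix}D+Z_{11}&Z_{12}\\Z_{21}&Z_{22}\end{pmatrix}h^*,\qquad Z\in V_n/\pi V_n .$$
The block $D+Z_{11}=D(1+D^{-1}Z_{11})$ has the same elementary divisors as $D$, and its inverse vanishes modulo $\pi$. So integral row and column operations clear $Z_{12}$ and $Z_{21}$ without changing $Z_{22}$ modulo $\pi$. Hence $X$ has type $\lambda$ exactly when $Z_{22}\in V_{n-r}/\pi V_{n-r}$ has rank $a-r$. The other blocks are unrestricted.

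We have
$$\langle A,X\rangle=\pi^{-1}\langle A,\tilde Y\rangle+\pi^{-1}\langle g^*Ah,Z\rangle.$$
The sum over the unrestricted blocks vanishes unless the corresponding blocks of $g^*Ah$ vanish modulo $\pi$, that is, unless
$$g_1^*A\equiv0\quad\text{and}\quad Ah_1\equiv0\pmod\pi.\tag{7}$$
If (7) holds, the remaining block of $g^*Ah$ has rank $k$ modulo $\pi$, which forces $k\le n-r$. The sum over the fibre is then
$$\gamma^rQ^{r(2n-r)}\,\kappa_{n-r}(a-r,k)\,\psi(\pi^{-1}\langle A,\tilde Y\rangle).\tag{8}$$

*Step 2: the fibres that contribute.* Condition (7) says that the first $k$ rows of $g_1$ and $h_1$ vanish modulo $\pi$. The remaining rows then form matrices $g',h'$ with integral left inverses. We can therefore write
$$g_1=\begin{pmatrix}\pi B\\1\end{pmatrix}g',\qquad h_1=\begin{pmatrix}\pi C\\1\end{pmatrix}h'$$
with $B,C$ integral, and with $B=C$ in (A) and (H). Let $Y'\in V_{n-k}\otimes K/\mathfrak o$ be the class of $g'Dh'^*$. It has type $\lambda^-$. Putting $W=\pi Y'$, we get
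$$Y=\begin{pmatrix}\pi BWC^*&BW\\WC^*&Y'\end{pmatrix},\qquad \pi^{-1}\langle A,\tilde Y\rangle\equiv\langle A',Y'\rangle+\langle E,BWC^*\rangle\pmod{\mathfrak o}.$$

Conversely, any $Y'$ of type $\lambda^-$ and any such $B,C$ give a matrix $Y$ of type $\lambda^-$ with a lift satisfying (7). The product $BWC^*$ depends only on $BW$ and $WC^*$. So $Y$ determines, and is determined by, the triple $(Y',BW,WC^*)$.

*Step 3: a Gauss sum.* Fix $Y'$, and sum $\psi(\langle E,BWC^*\rangle)$ over the possible pairs $(BW,WC^*)$. By a change of variables we may assume $W=\operatorname{diag}(\pi^{-\nu_j})$, where $\sum\nu_j=|\lambda|-a-r$. The sum then splits into $k$ factors for each $\nu=\nu_j$. In the three families these factors are, respectively,
$$\sum_{x,y\in\mathfrak o/\pi^\nu}\psi(\pi^{-\nu}xy),\qquad\sum_{x\in\operatorname{Mat}_2(\mathfrak o/\pi^\nu)}\psi(\pi^{-\nu}\det x),\qquad\sum_{x\in\mathfrak O/\pi^\nu}\psi(\pi^{-\nu}x\bar x).$$
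The first two equal $q^\nu$ and $q^{2\nu}$.

The third equals $1$ for $\nu=0$ and $1-(q+1)=-q$ for $\nu=1$. For $\nu\ge2$ the units contribute $0$, because the norm maps units uniformly onto units. The non-units contribute $q^2$ times the sum for $\nu-2$. So the third sum is $(-q)^\nu$.

Each factor is thus $Q^\nu$, and their product is $Q^{k(|\lambda|-a-r)}$. Finally, the sum of $\psi(\langle A',Y'\rangle)$ over $Y'$ is $\Phi_{n-k}(\lambda^-,\mu^-)$. Together with (8), this proves the lemma. ∎

Through (5), Lemma 4 also counts the solutions of each elementary divisor type.

*Proof of Proposition 3.* First consider (R), and apply Lemma 2 with $f(X)=\psi(\langle A,X\rangle)$. The $X$ with $X\Lambda=0$ form the dual of $(\mathfrak o^n/\Lambda)^m$. So the inner sum is $|\mathfrak o^n/\Lambda|^m$ if all rows of $A$ lie in $\Lambda$, and $0$ otherwise. The quotient of $\mathfrak o^n$ by the rows of $A$ is $G_{\mu(A)}$. Lemma 1 now gives $b(A;t)=(t;q)_nS_{\mu(A)}(q^mt)$, as claimed.

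We have $\Phi_n(\emptyset,\mu)=1$. By Lemma 4, formula (6) and induction on $\lambda_1$, each $\Phi_n(\lambda,\mu)$ is given by a single polynomial in $(Q,\gamma)$ for all three families. Fix $n$ and $\mu$. Each coefficient of $b(A;t)-(t;Q)_nS_\mu(\gamma Q^nt)$ is then a fixed element of $\mathbb Z[Q^{\pm1},\gamma]$. It vanishes at $(q,q^e)$ for all prime powers $q$ and all $e\ge0$, so it is zero. ∎

## 4. Proofs of Theorem A, the Corollary and Theorem B

For almost every $A\in N$ we have $\mu(A)=(\infty^{n-\rho},\alpha(A))$. By (4), (5) and Proposition 3,
$$P_N(t)=\frac{(t;Q)_n}{(\gamma Q^nt;Q)_{n-\rho}}\int_NS_{\alpha(A)}(u)\,dA,\qquad u=\gamma Q^{2n-\rho}t.\tag{9}$$

*Proof of Theorem A.* Apply (4) to $S_\alpha(u)$ a total of $\rho$ times. Let $\varepsilon_i=0$ or $1$ according as the first or second term is taken at step $i$. The argument at step $i$ is $u_i$, and this step contributes the factor
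$$\frac{\big(-u_i^{\alpha_i+1}Q^{\alpha_{i+1}+\dots+\alpha_\rho}\big)^{\varepsilon_i}}{1-u_i}.$$
Collecting the factors with exponent $\alpha_i$ gives
$$S_\alpha(u)=\sum_\varepsilon y(\varepsilon)^\alpha\prod_{i=1}^\rho\frac{(-u_i)^{\varepsilon_i}}{1-u_i}.$$

It remains to justify integrating each term separately. If $\varepsilon=0$, then $y(\varepsilon)^\alpha=1$. Otherwise, let $j$ be the first index with $\varepsilon_j=1$. Then $y(\varepsilon)^\alpha$ depends only on $\alpha_j\ge\dots\ge\alpha_\rho$, and its degree in $t$ is at least $\alpha_j$. So each coefficient of $y(\varepsilon)^{\alpha(A)}$ is a bounded measurable function of $A$. Substitution in (9) proves the theorem. ∎

This argument also shows that, for every partition $\alpha$, the monomial $y(\varepsilon)^\alpha$ is either $1$ or of positive degree in $t$. The geometric series below therefore converge coefficientwise after the substitution $y=y(\varepsilon)$.

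*Proof of the Corollary.* (a) The scalars of valuation $k$ have measure $(1-q^{-1})q^{-k}$. Multiplying $A$ by such a scalar adds $k$ to each $\alpha_i$. Sum over $k$.

(b) The sum of the $i$ smallest entries of the type of a matrix is the least valuation of its $i\times i$ minors, or of its principal $2i\times2i$ Pfaffians in (A). After division by $D_i$, these binary forms have no common zero on $\mathbb P^1$. The same holds modulo almost every $\mathfrak p$. So for primitive $(\xi,\eta)$ this sum is the valuation $v(D_i(\xi,\eta))$.

For almost all $\mathfrak p$, the $D_i$ are nonzero modulo $\mathfrak p$ and the product of their distinct irreducible factors remains squarefree. Fix $z\in\mathbb P^1(\mathbb F_q)$. By Hensel's lemma there is a primitive linear form $l$ over $\mathcal O_{\mathfrak p}$, vanishing at $z$ modulo $\mathfrak p$, such that
$$v(D_i(\xi,\eta))=\operatorname{ord}_z(D_i\bmod\mathfrak p)\cdot v(l(\xi,\eta))$$
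for all $i$ and all primitive $(\xi,\eta)$ reducing to $z$. On this set, $\alpha(\xi A+\eta B)=v(l(\xi,\eta))\,\nu(z)$.

The set has measure $(q-1)q^{-2}$. On it, $v(l)=k\ge1$ with conditional probability $(1-q^{-1})q^{1-k}$. Sum over $k$ and $z$. Scaling $(\xi,\eta)$ by powers of $\pi$ supplies the factor $(1-q^{-2}y_1\cdots y_\rho)^{-1}$.

(c) Here $\alpha$ is the decreasing rearrangement of the valuations of $\rho$ independent Haar-random elements of $\mathfrak o$. A given $\alpha$ with successive differences $r$ has probability $\binom\rho{J(r)}_1(1-q^{-1})^\rho q^{-|\alpha|}$. Apply (3). ∎

As a check, take (c) in family (R) with $m=n=\rho=2$. The four terms of Theorem A give $P_N=(1-t)^2/(1-qt)^2$, which agrees with the direct count of antidiagonal matrices.

*Proof of Theorem B.* On $\pi^kN\setminus\pi^{k+1}N$ we have $\alpha=(k^\rho)$. The submodules of $(\mathfrak o/\pi^k)^\rho$ correspond to the lattices in $\mathfrak o^\rho$ with $\sum r_i\le k$. So Lemma 1 and (2) give
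$$S_{(k^\rho)}(u)=\sum_{r_1+\dots+r_\rho\le k}\binom\rho{J(r)}_{Q^{-1}}\prod_i\big(Q^{i(\rho-i)}u^i\big)^{r_i}$$
whenever $Q$ is a prime power, and hence identically in $Q$.

The subset of $N$ on which $k\ge\sum r_i$ has measure $q^{-c\sum r_i}$. By (3), the integral in (9) is therefore $I_\rho\big(Q^{-1};(q^{-c}Q^{i(\rho-i)}u^i)_i\big)$. Finally, $Q^{i(\rho-i)}u^i=\gamma^iQ^{i(2n-i)}t^i$. ∎

## 5. Proof of Theorem C

Let $\Lambda$ be a lattice, and let $G=\mathfrak o^n/\Lambda$ have type $\lambda$, with conjugate partition $\lambda'$. Let $H\subseteq G^m$ be the image of $N$ under reduction of rows. The $X\in N^\perp$ with $X\Lambda=0$ form the dual of $G^m/H$. By Lemma 2,
$$P_N(t)/(t;q)_n=\sum_\Lambda|G^m/H|\,t^{|\lambda|}.$$

**The inequality.** The module $H$ is generated by $c$ elements and is contained in $G^m$. Hence $\dim(\pi^{j-1}H/\pi^jH)\le\min(c,m\lambda_j')$ for all $j\geq1$. It follows that
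$$\operatorname{len}(G^m/H)\ge\sum_j\max(0,m\lambda'_j-c)=\sum_ir_i(\Lambda)\max(0,mi-c).\tag{10}$$
With (2) and (3), this proves the inequality. Equality holds exactly when (10) is an equality for every $\Lambda$.

**The case of equality.** For $\Lambda\supseteq\pi\mathfrak o^n$, the map $\bar N\to G^m$ is restriction to the subspace $U=(\Lambda/\pi\mathfrak o^n)^\perp$. Equality in (10) says that this map is injective or surjective. So the stated condition is necessary.

Conversely, assume the condition and fix any $\Lambda$. After a change of basis, $\Lambda=\bigoplus\pi^{\lambda_i}\mathfrak o$. Write $c=am+b$ with $0\le b<m$. The matrix entries in the first $a$ columns are independent linear forms on $\bar N$. If $b>0$, the entries in the first $a+1$ columns span the dual of $\bar N$. We can therefore choose $b$ entries in column $a+1$ that complete a basis of the dual.

These $c$ entries map $N$ onto $\mathfrak o^c$. Hence $H$ maps onto a module of length
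$$m(\lambda_1+\dots+\lambda_a)+b\lambda_{a+1}=\sum_j\min(c,m\lambda_j').$$
So (10) is an equality.

**Existence.** We use the Delsarte–Gabidulin codes [D]. Embed $\mathbb F_q^n$ in $\mathbb F_{q^m}\cong\mathbb F_q^m$. For $i\le n$, let $\mathcal G_i$ be the space of maps $x\mapsto\sum_{j<i}f_jx^{q^j}$ with $f_j\in\mathbb F_{q^m}$. A nonzero polynomial of this form has at most $q^{i-1}$ roots. So $\mathcal G_i\to\operatorname{Hom}(U,\mathbb F_q^m)$ is bijective whenever $\dim U=i$. Any $c$-dimensional space $\bar N$ with $\mathcal G_{\lfloor c/m\rfloor}\subseteq\bar N\subseteq\mathcal G_{\lceil c/m\rceil}$ therefore satisfies the condition. Lift a basis of $\bar N$ to obtain $N$. ∎

## 6. Proof of Theorem D

Theorem B applies with $c=1$ at almost all primes. By part (a) of the Corollary, the other Euler factors are nonzero rational functions of $q^{-s}$, and so are meromorphic on $\mathbb C$.

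Put $z=s-\beta$, $x=q^{-1}$ and $U=q^{-z}$. The $i$-th argument of the Igusa function in Theorem B becomes $q^{i-1}Q^{i(2-i)}U^i$. Its numerator is therefore
$$W(x,U)=\sum_{w\in\mathfrak S_\rho}x^{f(w)}\prod_{i\in\operatorname{Des}(w)}U^i,$$
where
$$f(w)=\begin{cases}\operatorname{inv}(w)-\operatorname{des}(w)+\sum_{i\in\operatorname{Des}(w)}(i-1)(i-2)&\text{in (R)},\\ 2\operatorname{inv}(w)-2\operatorname{des}(w)+\sum_{i\in\operatorname{Des}(w)}(i-1)(2i-3)&\text{in (A)}.\end{cases}$$
All other factors in Theorem B contribute functions $\zeta_F(as-b)^{\pm1}$, where $\zeta_F$ is the Dedekind zeta function. So it suffices to study $\prod_{\mathfrak p}W(q^{-1},q^{-z})$, and we may omit finitely many primes.

For $\rho=1$ and $\rho=2$ we have $W=1$ and $W=1+U$. In (R) with $\rho=3$ we have $W=(1+xU)(1+U+U^2)$. In these cases the product is a quotient of products of functions $\zeta_F(az+b)$, and so is meromorphic on $\mathbb C$.

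Now let $\rho>\rho_0$. In (R), $f(w)\le1$ forces $\operatorname{Des}(w)\subseteq\{1,2\}$. Besides the identity, the permutations with $f(w)\le 1$ are:

- with descent set $\{1\}$, one of length $1$ and one of length $2$;
- with descent set $\{2\}$, one of length $1$ and two of length $2$;
- with descent set $\{1,2\}$, one of length $3$.

In (A), $f(w)\le1$ holds only for the identity and the first two simple transpositions. Hence, modulo $x^2$,
$$W\equiv\begin{cases}1+U+U^2+x(U+2U^2+U^3)&\text{in (R)},\\1+U+xU^2&\text{in (A)}.\end{cases}\tag{11}$$

Let $W_0(U)=W(0,U)$. The product $\prod_{\mathfrak p}W_0(q^{-z})$ is $\zeta_F(z)/\zeta_F(3z)$ in (R) and $\zeta_F(z)/\zeta_F(2z)$ in (A). The polynomial $W-W_0$ is divisible by $xU$, and $W_0$ has no zeros in $|U|<1$. Thus
$$H(z)=\prod_{\mathfrak p:\ q\ge q_1}\frac{W(q^{-1},q^{-z})}{W_0(q^{-z})}$$
converges absolutely and locally uniformly on $\operatorname{Re}z>0$, where $q_1$ is a large constant. Also $H(z)\to1$ as $z\to+\infty$, so $H\not\equiv0$.

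This gives the continuation to $\operatorname{Re}s>\beta$. It remains to show that $H$ does not extend meromorphically to a neighbourhood of any point of $i\mathbb R$.

**Family (R).** We use the method of local zeros [dSW, Chapter 5]. Let $\omega$ be a primitive cube root of unity. By (11) and the implicit function theorem, $W(x,\cdot)$ has a root
$$U(x)=\omega\Big(1-\frac{\omega}{1+2\omega}\,x+O(x^2)\Big).$$
Since $\operatorname{Re}\frac\omega{1+2\omega}=\frac12$, we have $|U(x)|=1-x/2+O(x^2)$.

For large $q$, the solutions of $q^{-z}=U(1/q)$ are therefore zeros of $H$ with positive real part. As $q\to\infty$, both their real part and their vertical spacing tend to $0$. So the zeros of $H$ accumulate at every point of $i\mathbb R$, which rules out a meromorphic extension.

**Family (A).** Here the corresponding local zeros lie to the left of the line, so we show instead that $H$ is unbounded near a dense set of points. Put $h(x)=W(x,-1)=x+O(x^2)$, which is positive for small $x>0$. The polynomial $W-(1+U)-h(x)U^2$ is divisible by $x^2$ and by $1+U$. Hence, uniformly in $|U|<1$,
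$$\frac W{1+U}=1+h(x)\frac{U^2}{1+U}+O(x^2).$$
Moreover,
$$\operatorname{Re}\frac{U^2}{1+U}=\operatorname{Re}U-\operatorname{Re}\frac U{1+U}\ \ge\ \operatorname{Re}U-\frac{|U|}{1+|U|}\ \ge\ \operatorname{Re}U-\tfrac12|U|^{1/2}.$$
Bound the modulus below by the real part. For $q\ge q_1$, and uniformly in $|U|<1$, we obtain
$$\log\Big|\frac W{1+U}\Big|\ge x\operatorname{Re}U-\tfrac12x|U|^{1/2}-O(x^2).\tag{12}$$

Fix a prime $\mathfrak p_0$ of norm $q_0\ge q_1$ and a real $\tau$ with $q_0^{-i\tau}=-1$. Let $z=\eta+i\tau$ with $\eta\to0^+$. Since $\tau\ne0$, the function $\zeta_F$ is holomorphic and nonzero at $1+i\tau$. It has a simple pole at $1$. Therefore
$$\sum_{\mathfrak p}\operatorname{Re}q^{-1-z}=O(1),\qquad\sum_{\mathfrak p}q^{-1-\eta/2}=\log(1/\eta)+O(1).$$
By (12), the product of the factors of $H$ with $\mathfrak p\ne\mathfrak p_0$ has modulus $\gg\eta^{1/2}$. The factor at $\mathfrak p_0$ has a simple pole at $i\tau$, because $h(1/q_0)\ne0$. Thus
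$$|H(\eta+i\tau)|\gg\eta^{-1/2}\to\infty.$$
Such points $i\tau$ are dense in $i\mathbb R$. A meromorphic extension would have a non-discrete set of poles, which is impossible. ∎

## 7. The two conjectures of Carnevale, Shechter and Voll

Put $x_j=q^{\binom{n+1}2-\binom{j+1}2}t^{n-j}$ and
$$P_{\rm Sym}(t)=\sum_{X\in\operatorname{Sym}_n(K/\mathfrak o)}t^{\operatorname{len}(\operatorname{im}X)}.$$
By [SV], in characteristic zero $P_{\rm Sym}(q^{-s})$ is the representation zeta function of the group $H_n(\mathfrak o)$ defined there.

On the hyperoctahedral group $B_n$, let $\ell$ be the Coxeter length and $\operatorname{Des}(w)\subseteq\{0,\dots,n-1\}$ the descent set. The *odd length* $L(w)$ is half the number of pairs $-n\le i<j\le n$ of opposite parity with $w(i)>w(j)$.

**Theorem E.** *Conjectures 4.7 and 3.7 of* [CSV] *hold. That is,*
$$P_{\rm Sym}(t)=(t;q)_n\,I_n(q^{-1};x_{n-1},\dots,x_0),\tag{13}$$
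*and, identically in $q$ and $t$,*
$$\sum_{w\in B_n}(-1)^{\ell(w)}q^{-L(w)}\prod_{j\in\operatorname{Des}(w)}x_j=(t;q)_n\sum_{w\in\mathfrak S_n}q^{-\operatorname{inv}(w)}\prod_{j\in\operatorname{Des}(w)}x_j.\tag{14}$$

*Proof.* The symmetric $X$ with $X\Lambda=0$ are the symmetric $K/\mathfrak o$-valued bilinear forms on $\mathfrak o^n/\Lambda$. If this quotient has type $\lambda$, their number is $q$ raised to the power
$$\sum_{i\le j}\min(\lambda_i,\lambda_j)=\sum_ir_i(\Lambda)\binom{i+1}2.$$
Since $i(n-i)+\binom{i+1}2=\binom{n+1}2-\binom{n-i+1}2$, Lemma 2 together with (2) and (3) gives (13).

By [SV, Theorem C] and the theorem of Brenti–Carnevale [BC, Theorem 5.4] and Landesman [L],
$$P_{\rm Sym}(t)=\sum_{J\subseteq\{0,\dots,n-1\}}\Bigg(\sum_{\substack{w\in B_n\\ \operatorname{Des}(w)\subseteq J}}(-1)^{\ell(w)}q^{-L(w)}\Bigg)\prod_{j\in J}\frac{x_j}{1-x_j}.$$
Multiplying this by $\prod_{j=0}^{n-1}(1-x_j)$ gives the left side of (14). Multiplying (13) by the same product gives the right side, because conjugation by the longest element of $\mathfrak S_n$ preserves $\operatorname{inv}$ and replaces each descent $i$ by $n-i$. So (14) holds for every prime $q$, and hence identically. ∎

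## References

[AS] F. Admasu, A. Sehgal, *Counting subgroups of fixed order in finite abelian groups*, arXiv:1806.03774.

[BB] P. Belkale, P. Brosnan, *Matroids, motives, and a conjecture of Kontsevich*, Duke Math. J. 116 (2003).

[BBGH] I. Blanco-Chacón, A. F. Boix, M. Greferath, E. Hieta-aho, *MacWilliams duality for rank metric codes over finite chain rings*, arXiv:2408.03237.

[BC] F. Brenti, A. Carnevale, *Proof of a conjecture of Klopsch–Voll on Weyl groups of type A*, Trans. Amer. Math. Soc. 369 (2017).

[CR] A. Carnevale, T. Rossmann, *Linear relations with disjoint supports and average sizes of kernels*, arXiv:2009.00937.

[CSV] A. Carnevale, S. Shechter, C. Voll, *Enumerating traceless matrices over compact discrete valuation rings*, Israel J. Math. 227 (2018).

[D] P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978).

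[DG] P. Delsarte, J.-M. Goethals, *Alternating bilinear forms over GF(q)*, J. Combin. Theory Ser. A 19 (1975).

[dSW] M. du Sautoy, L. Woodward, *Zeta functions of groups and rings*, Lecture Notes in Math. 1925, Springer, 2008.

[H] Y. Hironaka, *Local zeta functions on Hermitian forms and its application to local densities*, J. Number Theory 71 (1998).

[HS] Y. Hironaka, F. Sato, *Local densities of alternating forms*, J. Number Theory 33 (1989).

[L] A. Landesman, *Proof of Stasinski and Voll's hyperoctahedral group conjecture*, arXiv:1408.7105.

[LLMPSZ] J. B. Lewis, R. I. Liu, A. H. Morales, G. Panova, S. V Sam, Y. X. Zhang, *Matrices with restricted entries and q-analogues of permutations*, J. Comb. 2 (2011).

[M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[R] A. Ravagnani, *Duality of codes supported on regular lattices, with an application to enumerative combinatorics*, arXiv:1510.02383.

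[Sc] K.-U. Schmidt, *Hermitian rank distance codes*, Des. Codes Cryptogr. 86 (2018).

[Sh] G. Shimura, *Euler products and Eisenstein series*, CBMS Regional Conf. Ser. in Math. 93, AMS, 1997.

[SV] A. Stasinski, C. Voll, *Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type B*, Amer. J. Math. 136 (2014).

[W] Y. Watanabe, *Bivariate affine q-Krawtchouk polynomials and association schemes over Galois rings*, arXiv:2607.21913.

[Z] M. Zordan, *Univariate and bivariate zeta functions of unipotent group schemes of type G*, arXiv:1711.03849.
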